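\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[noadjust]{cite}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\fb}{\overline{\mathbb F}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cP}{{\mathscr P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Long cyclic codes with locality and linear distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an old open question whether cyclic codes over a fixed field can have positive rate and positive relative distance. Reed--Solomon and BCH codes, and the cyclic locally recoverable (LRC) codes derived from them, have both properties only over fields of size $n^{\Omega(1)}$, where $n$ is the code length. We construct such codes over fields of subpolynomial size. For every $R<1$ and $\epsilon>0$ there is $\delta>0$ such that, for almost all primes $q$, there is a $q$-ary cyclic code of rate at least $R$ and distance at least $\delta n$ with $q\le\exp((\ln n)^\epsilon)$. Locality, hierarchical locality, or availability can be added at the cost of multiplying the rate by the rate of the local code. If the relative distance is allowed to be $(\ln n)^{-o(1)}$, the field size drops to $\exp((\ln\ln n)^{O(1)})$. We also obtain, without any unproved hypothesis, binary cyclic LRC codes of positive rate and distance $n/(\ln n)^{0.74}$, which exceeds the order $n/\ln n$ attained by BCH codes.
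\end{abstract}
{\small\tableofcontents}

\section{Introduction}
\subsection{The length problem: main definitions}

Cyclic codes are a convenient source of codes with locality, because both the distance and the repair groups can be read off the set of zeros \cite{TBGC16,CB21}. Their weakness is the length. The optimal cyclic LRC codes of \cite{TBGC16,CB21} have length $n$ dividing $q-1$. Chen and Barg \cite{CB21}, building on \cite{LXY19}, also constructed cyclic codes of unbounded length with hierarchical locality, but the distance of those codes does not grow with $n$. In this paper we ask how long a $q$-ary cyclic code can be if its rate and relative distance stay bounded away from zero. A family with these two properties is called \emph{asymptotically good}. The question is of interest with or without locality, and we treat the two cases together.

We use the following notions, introduced in \cite{GHSY12,KPLK14,SAK15,WZ14}.

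\begin{definition}[\sc Locality]\label{def:loc}
A linear code has \emph{$(r,\rho)$ locality} if every coordinate lies in a set, called a repair group, on which the restriction of the code has dimension at most $r$ and distance at least $\rho$. For $\rho=2$ we speak of locality $r$. The code has \emph{hierarchical locality} $(r_1,\rho_1),\dots,(r_h,\rho_h)$ if it has $(r_h,\rho_h)$ locality and, when $h>1$, these restrictions have hierarchical locality $(r_1,\rho_1),\dots,(r_{h-1},\rho_{h-1})$. It has \emph{availability} if every coordinate lies in several repair groups, any two of which have no other coordinate in common.
\end{definition}

It will be easier to describe cyclic codes by their nonzeros than by their zeros. Let $\gcd(n,q)=1$, let $\zz_n=\zz/n\zz$, and let $\alpha$ be a primitive $n$th root of unity in the algebraic closure $\fb_q$. Every function $f:\zz_n\to\fb_q$ has a unique expansion
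$$
f(z)=\sum_{j\in\zz_n}\hat f(j)\alpha^{jz}.
$$
Its \emph{spectrum} is $\Sp f=\{j:\hat f(j)\ne0\}$, and its weight $\wt f$ is the number of its nonzero values. If $N\subset\zz_n$ satisfies $qN=N$, then
$$
\cC(N)=\{f:\zz_n\to\ff_q\mid \Sp f\subset N\}
$$
is the cyclic code of dimension $|N|$ with zeros $\alpha^{-j}$, $j\notin N$.

\begin{definition}[\sc Local type]\label{def:type}
A \emph{local type} is a pair $(m,N_0)$ with $m\ge1$ and $\emptyset\ne N_0\subset\zz_m$. Its rate is $R_0=|N_0|/m$. Suppose that $m\mid n$ and $qN_0=N_0$. A cyclic code of length $n$ \emph{has local type} $(m,N_0)$ if its restriction to every coset of the subgroup of order $m$ in $\zz_n$ is contained in the cyclic code $\cC(N_0)$ of length $m$.
\end{definition}

Each property in Definition~\ref{def:loc} can be imposed by choosing a local type; see Sec.~\ref{sec:type}. The type $(1,\{0\})$, which has $R_0=1$, imposes no condition.

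\subsection{Earlier results and our contributions}

LRC codes that meet the Singleton-type bound of \cite{GHSY12} and have distance at least $5$ are, under mild assumptions, of length at most polynomial in $q$ \cite{GXY19}. For recent constructions of superlinear length see \cite{IZ26,MQW26}. If one asks only for linear distance, the length is not restricted at all: random coding and algebraic curves give asymptotically good LRC codes over a fixed field \cite{TBF16,BTV17}, also with hierarchy \cite{BBV19}. These codes are not cyclic.

For cyclic codes, the existence of a good family over a fixed field is a classical open problem even without locality \cite[Ch.~9]{MS77}, \cite{EKL17}. The difficulty is that the set of zeros must be closed under multiplication by $q$. For $n=q^t-1$, an interval of $\delta n$ zeros brings with it $t$ nearly independent multiples, and for large $q$ the resulting BCH code has rate about $(1-\delta)^t$. So these codes are good only if $t$ is bounded, that is, if $q=n^{\Omega(1)}$. Binary primitive BCH codes of fixed rate have distance of order $n/\ln n$ \cite{LW67,Ber72}. Berlekamp and Justesen \cite{BJ74} raised this to order $n/\sqrt{\ln n}$ by concatenating Reed--Solomon (RS) codes with quadratic residue codes. Their family is infinite provided that $2$ has order $(p-1)/2$ modulo infinitely many primes $p$, a statement of the same kind as Artin's conjecture. We are not aware of any earlier asymptotically good family of cyclic codes with $q=n^{o(1)}$.

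Our main result gives such families. For an integer $D\ge0$ and $0<\delta<1$, put
\begin{equation}\label{eq:RD}
\Phi_D(\delta)=1-\delta\sum_{j=0}^{D}\frac{(\ln(1/\delta))^j}{j!}.
\end{equation}
Thus $\Phi_0(\delta)=1-\delta$ is the Singleton bound, and $\Phi_1(\delta)=1-\delta-\delta\ln(1/\delta)$ is the Blokh--Zyablov bound for large alphabets. Below, ``almost all'' primes of a progression means a subset of relative density one.

\begin{theorem}\label{thm:main}
Fix an integer $D\ge1$, a local type $(m,N_0)$ of rate $R_0$, and numbers $0<\delta<1$ and $R<R_0\Phi_D(\delta)$. For almost all primes $q\equiv1\pmod m$ there is a cyclic code over $\ff_q$ of this local type, with rate at least $R$, distance at least $\delta n$, and length
$$
n=q^t-1,\qquad t\ge(\ln q)^{D-o(1)}.
$$
In particular, $\ln q\le(\ln n)^{1/(D+1)+o(1)}$.
\end{theorem}

Let $U_0,\dots,U_D$ be independent and uniform on $[0,1]$. The variable $-\ln(U_0\cdots U_D)$ is a sum of $D+1$ independent exponential variables of mean $1$. Its distribution function and Markov's inequality give
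\begin{equation}\label{eq:prob}
\Phi_D(\delta)=\Pr(U_0U_1\cdots U_D\ge\delta)>1-\frac{D+1}{\ln(1/\delta)}.
\end{equation}
Taking $m=1$ and $D=\lfloor1/\epsilon\rfloor$ in Theorem~\ref{thm:main}, we obtain the following.

\begin{corollary}\label{cor:good}
Let $0<R<1$, $0<\epsilon<1$, and $\delta=\exp(-\frac{1+1/\epsilon}{1-R})$. For almost all primes $q$ there is a cyclic code over $\ff_q$ of rate at least $R$ and distance at least $\delta n$ whose length satisfies $q\le\exp((\ln n)^\epsilon)$.
\end{corollary}

Letting $D$ grow makes the field much smaller at a slight cost in the distance.

\begin{theorem}\label{thm:small}
There is an absolute constant $C$ with the following property. For every local type of rate $R_0$ and every $0<R<R_0$ there is an infinite family of cyclic codes of this type and rate at least $R$, over prime fields $\ff_q$, such that
$$
q\le\exp\big((\ln\ln n)^{C}\big),\qquad d\ge n\,(\ln n)^{-O(1/\ln\ln\ln n)}.
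$$
\end{theorem}

Over fields of this size, primitive BCH codes of fixed rate have designed distance $n(\ln n)^{-1+o(1)}$. Our last result is an unconditional form of the theorem of \cite{BJ74}, with a weaker exponent.

\begin{theorem}\label{thm:binary}
For every $R<1/3$ there is an infinite family of binary cyclic codes with locality $2$, rate at least $R$, and distance at least $n/(\ln n)^{0.74}$.
\end{theorem}

The constructions rest on one idea. We write $\zz_n=\zz_{n_1}\times\zz_{n_0}$ with $n_1$ small, and let the residue $j\bmod n_1$ specify which of the $t$ multiples of an interval is to contain $j\bmod n_0$. Each frequency is then subject to one interval condition instead of $t$. In return we need a good code of length $n_1$ whose cyclotomic cosets have size $t$. This reduction is due to Berlekamp and Justesen \cite{BJ74}, and Proposition~\ref{prop:cascade} is its multilevel form in the sense of \cite{BZ74,Jen85}.

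To find the short codes we use Chebotar\"ev's theorem. It is known to imply that cyclic codes of prime length $p$ are MDS in large characteristic \cite{AM69,EKL17,Zha19}. On their own these codes are very short, since $p$ is at most about $\ln q$. Our observation is that their cyclotomic cosets can have size comparable to $p$, which is exactly what the reduction needs. Moreover, $D$ such primes can be combined so that the coset sizes essentially multiply. We combine them by the hyperbolic bound of \cite{SH93}, which is also used in \cite{CB21}; a similar induction appears in \cite{Mes06}.

We do not settle the problem for a fixed field. In Theorems~\ref{thm:main} and~\ref{thm:small} the characteristic grows with the length, and in Theorem~\ref{thm:binary} the relative distance tends to zero. The codes also stay below the Singleton-type bounds.

\subsection{Cyclic codes with locality}\label{sec:type}

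The next lemma restates, in terms of spectra, the condition on the zeros used in \cite{TBGC16,CB21}.

\begin{lemma}\label{lem:type}
Let $m\mid n$, $qN=N$, and $qN_0=N_0$. If $j\bmod m\in N_0$ for all $j\in N$, then $\cC(N)$ has local type $(m,N_0)$.
\end{lemma}
\begin{proof}
Put $\beta=\alpha^{n/m}$. For $f\in\cC(N)$ and $z\in\zz_n$,
$$
f(z+ln/m)=\sum_{j\in N}\hat f(j)\alpha^{jz}\beta^{jl},\qquad l\in\zz_m.
$$
As a function of $l$, this takes values in $\ff_q$ and has spectrum in $N_0$.
\end{proof}

When $q\equiv1\pmod m$, every set $N_0$ satisfies $qN_0=N_0$. The following choices cover the cases in Definition~\ref{def:loc}.
\begin{enumerate}
\item Let $m=r+\rho-1$ and $N_0=\{0,\dots,r-1\}$. Then $\cC(N_0)$ is an RS code, and we get $(r,\rho)$ locality with $R_0=r/(r+\rho-1)$. As $\delta\to0$, the rate in Theorem~\ref{thm:main} approaches $R_0$, the rate of the local code.
\item Let $\cC(N_0)$ be one of the cyclic codes with hierarchical locality of \cite[Sec.~II-A]{CB21}, which are defined over every field with $m\mid q-1$. For instance, Example~1 there contains a type with $m=27$ and $R_0=5/27$ that gives hierarchical locality $(2,2),(3,6),(5,17)$.
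\item Let $m=(r_1+1)(r_2+1)$ with coprime factors, and let $N_0$ consist of the residues divisible by neither factor. Then every coordinate lies in two repair groups, of sizes $r_1+1$ and $r_2+1$, that meet only in that coordinate.
\end{enumerate}

\section{The construction}

\subsection{Cyclic codes from inner systems}

We first isolate the properties required of the short code. Let $\gcd(n_1,q)=1$, and define spectra on $\zz_{n_1}$ using a primitive $n_1$th root of unity $\xi$. By an orbit we mean an orbit of multiplication by $q$, that is, a cyclotomic coset.

\begin{definition}[\sc Inner system]\label{def:inner}
An \emph{inner system} of length $n_1$ and order $t$ is a totally ordered set $T\subset\zz_{n_1}$ with a function $w:T\to[0,1]$ such that\\
\indent (a) $T$ is a union of orbits, each of size exactly $t$, and $w$ is constant on each orbit;\\
\indent (b) every nonzero function $g:\zz_{n_1}\to\fb_q$ with $\Sp g\subset T$ satisfies $\wt g\ge n_1w(a)$, where $a$ is the largest element of $\Sp g$.
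\end{definition}

Fix an inner system and choose a representative in each orbit. For $a\in T$, define $\lambda(a)\in\zz_t$ by the condition that $a$ equals $q^{\lambda(a)}$ times the representative of its orbit. Then $\lambda(qa)=\lambda(a)+1$.

Let $n_0$ be a divisor of $q^t-1$ coprime to $n_1$, and put $n=n_1n_0$. Note that $q^{\lambda(a)}$ is a well-defined unit modulo $n_0$. Let $(m,N_0)$ be a local type with $m\mid n_0$ and $m\mid q-1$. Given $0<\delta<1$, put
$$
\sigma(a)=\begin{cases}1-\delta/w(a)&\text{if }w(a)>\delta,\\0&\text{otherwise,}\end{cases}
\qquad K(a)=\lfloor n_0\sigma(a)\rfloor.
$$
Identify $\zz_n$ with $\zz_{n_1}\times\zz_{n_0}$ by the Chinese remainder theorem, and define
\begin{equation}\label{eq:N}
N=\big\{(a,\,q^{\lambda(a)}k)\ \big|\ a\in T,\ \ 0\le k<K(a),\ \ k\bmod m\in N_0\big\}.
\end{equation}
We take $\alpha=\xi\eta$, where $\eta$ is a primitive $n_0$th root of unity.

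\begin{proposition}\label{prop:cascade}
The set \eqref{eq:N} satisfies $qN=N$. The cyclic code $\cC(N)$ has local type $(m,N_0)$, distance greater than $\delta n$, and rate at least
\begin{equation}\label{eq:rate}
R_0\Big(\frac1{n_1}\sum_{a\in T}\sigma(a)-\frac m{n_0}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Multiplication by $q$ sends $(a,q^{\lambda(a)}k)$ to $(qa,q^{\lambda(qa)}k)$, and $K(qa)=K(a)$. Hence $qN=N$. Since $m\mid n_0$ and $q\equiv1\pmod m$, the element $(a,q^{\lambda(a)}k)$ is congruent to $k$ modulo $m$. The claim about the local type now follows from Lemma~\ref{lem:type}.

Distinct pairs $(a,k)$ give distinct elements of $N$. For a given $a$, the number of admissible $k$ is at least
$$
|N_0|\lfloor K(a)/m\rfloor\ge R_0(K(a)+1-m)\ge R_0(n_0\sigma(a)-m).
$$
Summing over $a\in T$ and using $|T|\le n_1$ gives \eqref{eq:rate}.

It remains to bound the distance. A nonzero codeword $f$ can be written as
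$$
f(x,y)=\sum_{a\in T}\xi^{ax}f_a(y),\qquad x\in\zz_{n_1},\ y\in\zz_{n_0},
$$
where $f_a(y)$ is the value at $\eta^{q^{\lambda(a)}y}$ of a polynomial over $\fb_q$ of degree less than $K(a)$. Let $a$ be the largest element of $T$ for which $f_a\ne0$. Then $K(a)\ge1$, so $w(a)>\delta$. The $n_0$ points $\eta^{q^{\lambda(a)}y}$ are distinct, and therefore $f_a(y)\ne0$ for at least
$$
n_0-K(a)+1>n_0\delta/w(a)
$$
values of $y$. For each such $y$, the function $x\mapsto f(x,y)$ has spectrum in $T$ with largest element $a$. By Definition~\ref{def:inner}(b), its weight is at least $n_1w(a)$. Thus $\wt f>\delta n_0n_1$.
\end{proof}

The order $t$ does not appear in the estimate \eqref{eq:rate}. It only limits the length, through the condition $n_0\mid q^t-1$. So we want inner systems of large order in which $w$ is not small.

\subsection{Inner systems in large characteristic}

Chebotar\"ev's theorem states that if $p$ is a prime and $\zeta\in\mathbb C$ is a primitive $p$th root of unity, then every minor of the matrix $(\zeta^{ax})_{a,x\in\zz_p}$ is nonzero \cite{SL96,Tao05}. A standard norm estimate transfers it to large characteristic.

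\begin{lemma}\label{lem:cheb}
Let $p\ne q$ be primes, let $t=\ord_p(q)$ be the order of $q$ modulo $p$, and let $e=(p-1)/t$. Suppose that $q>p^{ep/2}$. Then every nonzero function $g:\zz_p\to\fb_q$ satisfies $\wt g\ge p-|\Sp g|+1$.
\end{lemma}

\begin{proof}
Let $k=|\Sp g|$ and suppose that $g$ has $k$ zeros. Then some $k\times k$ minor of the matrix $(\xi^{ax})$ vanishes, where $\xi\in\fb_q$ is the primitive $p$th root of unity that defines the spectrum. Let $\Delta\in\zz[\zeta]$ be the corresponding minor of $(\zeta^{ax})$. By Chebotar\"ev's theorem, $\Delta\ne0$.

The ring homomorphism $\zz[\zeta]\to\fb_q$ given by $\zeta\mapsto\xi$ has image $\ff_{q^t}$, and $\Delta$ lies in its kernel. Hence $q^t$ divides the index of the ideal $(\Delta)$, which is the absolute value of the norm of $\Delta$. On the other hand, each of the $p-1$ conjugates of $\Delta$ is a $k\times k$ determinant with entries of modulus $1$. By Hadamard's inequality it has modulus at most $p^{p/2}$. Therefore
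$$
q^t\le p^{p(p-1)/2}=(p^{ep/2})^t,
$$
contrary to the assumption.
\end{proof}

Now let $q$ be a prime, let $p_1,\dots,p_D$ be distinct primes other than $q$, and put
\begin{equation}\label{eq:par}
t_i=\ord_{p_i}(q),\qquad e_i=\frac{p_i-1}{t_i},\qquad t=\lcm(t_1,\dots,t_D),\qquad n_1=p_1\cdots p_D.
\end{equation}
The nonzero residues modulo $p_i$ fall into $e_i$ orbits of size $t_i$. Number these orbits $1,\dots,e_i$, and let $\nu_i(b)$ be the number of the orbit that contains $b$. Order the nonzero residues so that $\nu_i$ is nondecreasing. Identifying $\zz_{n_1}$ with $\zz_{p_1}\times\dots\times\zz_{p_D}$, define
\begin{equation}\label{eq:Tw}
T=\{(a_1,\dots,a_D)\mid a_i\ne0\text{ for all }i\},\qquad
w(a)=\prod_{i=1}^D\Big(1-\frac{\nu_i(a_i)}{e_i}\Big),
\end{equation}
and order $T$ lexicographically.

\begin{lemma}\label{lem:inner}
If $q>p_i^{e_ip_i/2}$ for all $i$, then \eqref{eq:Tw} is an inner system of length $n_1$ and order $t$. For every $0<\delta<1$ it satisfies
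\begin{equation}\label{eq:avg}
\frac1{n_1}\sum_{a\in T}\sigma(a)\ge\Phi_D(\delta)-2\sum_{i=1}^D\frac1{e_i}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in T$ we have $q^sa=a$ if and only if $t_i\mid s$ for all $i$. So every orbit in $T$ has size $t$, and $w$ is clearly constant on orbits.

Write $\xi=\xi_1\cdots\xi_D$, where $\xi_i$ has order $p_i$. Let $g\ne0$ have spectrum in $T$ with largest element $a$. We show by induction on $D$ that
\begin{equation}\label{eq:hyp}
\wt g\ge\prod_{i=1}^D\big(p_i-\nu_i(a_i)t_i+1\big).
\end{equation}
The case $D=0$, in which $g$ is a nonzero constant, is trivial. For $D\ge1$ write
$$
g(x_1,\dots,x_D)=\sum_{b}\xi_1^{bx_1}g_b(x_2,\dots,x_D).
$$
Here $b$ runs over the nonzero residues up to $a_1$ in the chosen order, and there are at most $\nu_1(a_1)t_1$ of them. The largest element of $\Sp g_{a_1}$ is $(a_2,\dots,a_D)$, so the induction hypothesis applies to $g_{a_1}$. At every point $(x_2,\dots,x_D)$ of its support, $g$ is a nonzero function of $x_1$ whose spectrum has at most $\nu_1(a_1)t_1$ elements. By Lemma~\ref{lem:cheb}, this function has weight at least $p_1-\nu_1(a_1)t_1+1$. This proves \eqref{eq:hyp}. Since $t_i<p_i/e_i$, the right-hand side of \eqref{eq:hyp} is at least $n_1w(a)$, so we have an inner system.

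To prove \eqref{eq:avg}, let $a$ be uniform on $T$. The factors of $w(a)$ are independent, and the $i$th one is distributed as $V_i=\lfloor e_iU_i\rfloor/e_i$, with $U_0,\dots,U_D$ as in \eqref{eq:prob}. Since $\sigma(a)$ is the probability that $U_0w(a)\ge\delta$ for the given $a$, we have
$$
\mathbb E\,\sigma(a)=\Pr(U_0V_1\cdots V_D\ge\delta).
$$
The variables $U_i'=(U_i-1/e_i)\bmod1$ are again independent and uniform, and $V_i\ge U_i'$ unless $U_i<1/e_i$. By \eqref{eq:prob}, it follows that $\mathbb E\,\sigma(a)\ge\Phi_D(\delta)-\sum_i1/e_i$. Finally, $|T|/n_1\ge1-\sum_i1/p_i$ and $p_i>e_i$, which gives \eqref{eq:avg}.
\end{proof}

\section{Codes of superpolynomial length}

Combining the results of the previous section, we obtain codes of primitive length under explicit arithmetic conditions on $q$.

\begin{proposition}\label{prop:explicit}
Let $(m,N_0)$ be a local type and let $q\equiv1\pmod m$ be a prime. In the notation \eqref{eq:par}, suppose that for every $i$\\
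\indent (a) $t_i\ge2$ and $q>p_i^{e_ip_i/2}$;\\
\indent (b) $q$ has order $p_it_i$ modulo $p_i^2$, and $p_i\nmid t$.\\
Then for every $0<\delta<1$ there is a cyclic code over $\ff_q$ of length $n=q^t-1$ and local type $(m,N_0)$, with distance greater than $\delta n$ and rate at least
\begin{equation}\label{eq:final}
R_0\Big(\Phi_D(\delta)-2\sum_{i=1}^D\frac1{e_i}-\frac m{q-1}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Each $p_i$ divides $q^t-1$ because $t_i\mid t$. By (b), $p_i^2$ does not divide $q^t-1$. Hence $n_0=(q^t-1)/n_1$ is an integer coprime to $n_1$. Since $t_i\ge2$, no $p_i$ divides $q-1$, so $q-1$ divides $n_0$. In particular, $m\mid n_0$ and $m/n_0\le m/(q-1)$. Now apply Proposition~\ref{prop:cascade} to the inner system of Lemma~\ref{lem:inner}.
\end{proof}

\begin{example}
Let $D=1$, $p_1=211$, $t=21$, and $e_1=10$. Let $q>211^{1055}$ be any prime of order $211\cdot21$ modulo $211^2$, and take $n=q^{21}-1$ and $\delta=0.1$. The function $w$ takes each of the values $0,0.1,\dots,0.9$ on $21$ residues. For $m=1$, the bound \eqref{eq:rate} gives rate at least
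$$
\frac{21}{211}\sum_{s=2}^{9}\Big(1-\frac1s\Big)-\frac1{n_0}>0.61.
$$
The narrow-sense BCH code of the same length and designed distance has rate about $0.9^{21}\approx0.11$. If also $q\equiv1\pmod{10}$, we obtain a cyclic code with locality $9$, rate greater than $0.55$, and distance greater than $0.1n$.
\end{example}

As the example shows, the fields are large for moderate $t$, and the gain is an asymptotic one. It remains to choose the primes so that $t$ is large in terms of $q$.

\subsection{Linear distance}

The following lemma is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:primes1}
Fix integers $D\ge1$, $e\ge2$, and $m\ge1$. For almost all primes $q\equiv1\pmod m$ there are primes $p_1,\dots,p_D$ that satisfy conditions (a) and (b) of Proposition~\ref{prop:explicit} with $e_1=\dots=e_D=e$ and $t\ge(\ln q)^{D-o(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
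Choose $e\ge2$ so that $2D/e<\Phi_D(\delta)-R/R_0$, and apply Lemma~\ref{lem:primes1} and Proposition~\ref{prop:explicit}. For large $q$ the rate \eqref{eq:final} is at least $R$. Moreover, $\ln n\ge(t-1)\ln q\ge(\ln q)^{D+1-o(1)}$.
\end{proof}

\subsection{Smaller fields}

For Theorem~\ref{thm:small} we need many primes $p_i$ at once. The next lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:primes2}
Fix $m\ge1$. For every sufficiently large $x$ there are a prime $q\equiv1\pmod m$ and primes $p_1,\dots,p_D$ that satisfy conditions (a) and (b) of Proposition~\ref{prop:explicit}, and for which
$$
D=\Theta(x/\ln x),\qquad \min_ie_i\ge x^2,\qquad \ln t=\Theta(x),\qquad \ln q\le x^{O(1)}.
$$
The implied constants are absolute.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $\gamma=1-R/R_0$. Apply Proposition~\ref{prop:explicit} to the primes of Lemma~\ref{lem:primes2}, with $\delta=\exp(-2(D+1)/\gamma)$. By \eqref{eq:prob}, $\Phi_D(\delta)>1-\gamma/2$. The other two terms in \eqref{eq:final} tend to zero as $x\to\infty$, because $\sum_i1/e_i\le D/x^2$ and $q>e_1\ge x^2$. So the rate is at least $R$ for large $x$.

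Since $n=q^t-1$, we have $\ln\ln n=\ln t+\ln\ln q+o(1)=\Theta(x)$. Hence $\ln q\le(\ln\ln n)^{O(1)}$, and
$$
\ln(1/\delta)=O(x/\ln x)=O(\ln\ln n/\ln\ln\ln n).\qedhere
$$
\end{proof}

\section{Binary codes}

Over a fixed field, Lemma~\ref{lem:cheb} applies to only finitely many primes $p$. Following \cite{BJ74}, we use quadratic residue codes in its place. To avoid the hypothesis made there, we allow the order of $2$ modulo $p$ to be much smaller than $p$. We also add a factor $3$ to the inner length, so that $2$ need not be a square modulo $p$. We rely on two known facts.

\begin{enumerate}
\item For every odd prime $p$, the quadratic residue codes of length $p$ over $\ff_4$ have minimum distance at least $\sqrt p$ \cite[Sec.~6.6]{HP03}. Extending the field does not change the distance. So a nonzero function $\zz_p\to\fb_2$ has weight at least $\sqrt p$ if its spectrum consists only of nonzero squares, or only of nonsquares.
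\item There are infinitely many primes $p$ with $\ord_p(2)>p^{0.677}$. This is a consequence, recorded in \cite{KP05}, of a theorem of Baker and Harman \cite{BH98} on large prime factors of $p-1$.
\end{enumerate}

Let $p>3$ be a prime and let $n_1=3p$. In terms of Legendre symbols, define $T$ as the set of units $a$ modulo $3p$ such that
$$
\Big(\frac ap\Big)=1\quad\text{if }\Big(\frac2p\Big)=1,\qquad\qquad
\Big(\frac ap\Big)=\Big(\frac a3\Big)\quad\text{if }\Big(\frac2p\Big)=-1.
$$
In both cases $|T|=p-1$.

\begin{lemma}\label{lem:qr}
With any total order and the constant function $w=2/(3\sqrt p)$, the set $T$ is an inner system over $\ff_2$ of order $t=\lcm(2,\ord_p(2))$.
\end{lemma}

\begin{proof}
Since $2$ is not a square modulo $3$, in both cases $2T=T$. The elements of $T$ are units, so every orbit has size $\ord_{3p}(2)=t$. A function on $\zz_3\times\zz_p$ with spectrum in $T$ has the form
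$$
g(u,v)=\omega^ug_1(v)+\omega^{2u}g_2(v),
$$
where $\omega$ has order $3$ and each of $g_1,g_2$ has a spectrum of the kind described in the first fact above. If $g\ne0$, then $(g_1(v),g_2(v))\ne(0,0)$ for at least $\sqrt p$ values of $v$. For each such $v$, at most one of the three values $g(u,v)$ is zero. Hence $\wt g\ge2\sqrt p=n_1w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $p$ be a large prime with $\ord_p(2)>p^{0.677}$, and take the inner system of Lemma~\ref{lem:qr}. Let $n_0$ be the largest divisor of $2^t-1$ coprime to $3p$. The order $t$ is even, and the numbers $2^{t/2}-1$ and $2^{t/2}+1$ are coprime, so one of them is not divisible by $p$. The largest power of $3$ that divides $2^t-1=4^{t/2}-1$ is at most $3t/2$. It follows that
$$
n_0\ge\frac{2(2^{t/2}-1)}{3t}.
$$
Thus $n=3pn_0$ satisfies $\ln n\ge t/3>p^{0.677}/3$ for large $p$.

Fix $0<\theta<1$ with $(1-\theta)/3>R$, and apply Proposition~\ref{prop:cascade} with $m=1$ and $\delta=\theta w$. The resulting binary cyclic code has rate at least $\frac{p-1}{3p}(1-\theta)-\frac1{n_0}$, which exceeds $R$ for large $p$. Its relative distance is at least
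$$
\frac{2\theta}{3\sqrt p}\ge\frac{2\theta}3\,(3\ln n)^{-1/1.354}.
$$
Since $1/1.354<0.739$, this is at least $(\ln n)^{-0.74}$ for large $p$. Finally, no element of $N$ is divisible by $3$. By Lemma~\ref{lem:type} the code has local type $(3,\{1,2\})$, that is, it has locality $2$.
\end{proof}

By Proposition~\ref{prop:cascade}, any improvement in the inner systems carries over to the long codes. Two questions seem natural. The first is whether the cyclic codes of length $p$ used in Lemma~\ref{lem:inner} keep a linear distance when $q$ is only polynomial in $p$. If they do, one prime $p$ would give good cyclic codes over fields of size polylogarithmic in $n$. The second is whether several primes can be combined without losing a constant factor in the distance for each of them.

\appendices
\section{Proof of Lemma~\ref{lem:primes1}}\label{app:A}

We use the Siegel--Walfisz theorem \cite[Ch.~5]{IK04} in the following form. For fixed $A$, the number of primes in $(X,2X]$ in a reduced residue class modulo $M$ is $(1+o(1))X/(\varphi(M)\ln X)$, uniformly for $M\le(\ln X)^A$. Here $\varphi$ is Euler's function. It is enough to prove the lemma for a fraction $1-o(1)$ of the primes $q\equiv1\pmod m$ in $(X,2X]$, as $X\to\infty$. Put
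$$
y=\frac{\ln X}{(\ln\ln X)^2},\qquad G=\lceil(\ln y)^3\rceil,\qquad J=\lfloor(\ln y)^{1/3}\rfloor.
$$
Implied constants below may depend on $D$, $e$, and $m$.

\emph{Step 1: candidates for the $p_i$.} Let $\cP$ be the set of primes $p\equiv1\pmod e$ in $(y,2y]$. Then $|\cP|=\Omega(y/\ln y)$. The number of pairs $(p,p')\in\cP^2$ with $\gcd(p-1,p'-1)>G$ is at most
$$
\sum_{s>G}(2y/s)^2\le4y^2/G,
$$
which is a fraction $O(1/\ln y)$ of all pairs. Draw $J$ elements of $\cP$ independently and uniformly. The probability that some two of them form such a pair is $O(J^2/\ln y)=o(1)$. Since a repeated prime would form such a pair, there is a set $\cP_0\subset\cP$ of $J$ distinct primes with $\gcd(p-1,p'-1)\le G$ for all distinct $p,p'\in\cP_0$.

\emph{Step 2: choice of $q$.} For $p\in\cP_0$ put $t_p=(p-1)/e$. Let $q$ be uniform among the primes $q\equiv1\pmod m$ in $(X,2X]$, and let $E_p$ be the event that $q$ has order $pt_p$ modulo $p^2$. The units modulo $p^2$ form a cyclic group of order $p(p-1)$. The fraction of them that have order $pt_p$ is
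$$
\pi_p=\frac{\varphi(pt_p)}{p(p-1)}=\frac{\varphi(t_p)}p=\Omega\Big(\frac1{\ln\ln y}\Big),
$$
by the standard estimate $\varphi(s)=\Omega(s/\ln\ln s)$. For large $X$ the primes of $\cP_0$ do not divide $m$, and the moduli $mp^2p'^2$ are at most $(\ln X)^5$. By the Siegel--Walfisz theorem,
$$
\Pr(E_p)=(1+o(1))\pi_p,\qquad\Pr(E_p\cap E_{p'})=(1+o(1))\pi_p\pi_{p'}
$$
uniformly over distinct $p,p'\in\cP_0$. Put $\mu=\sum_{p\in\cP_0}\pi_p$. Then $\mu=\Omega(J/\ln\ln y)\to\infty$, and the number of events $E_p$ that occur has mean $(1+o(1))\mu$ and variance $o(\mu^2)$. By Chebyshev's inequality, at least $D$ of them occur with probability $1-o(1)$. In that case let $p_1,\dots,p_D$ be $D$ of the corresponding primes.

\emph{Step 3: verification.} An element of order $pt_p$ modulo $p^2$ has order $t_p$ modulo $p$. So $t_i=(p_i-1)/e$ and $e_i=e$, and $t_i\ge2$ for large $X$. Next,
$$
\ln p_i^{ep_i/2}\le ey\ln(2y)=o(\ln X),
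$$
so (a) holds. Since $e\ge2$, we have $t_j<y<p_i$ for all $i,j$. Thus $p_i\nmid t$, and (b) holds. Finally, comparing the exponents of each prime shows that
$$
t=\lcm(t_1,\dots,t_D)\ge\frac{\prod_it_i}{\prod_{i<j}\gcd(t_i,t_j)}\ge\Big(\frac{y-1}e\Big)^DG^{-D^2}=(\ln q)^{D-o(1)}.
$$
This completes the proof.

\section{Proof of Lemma~\ref{lem:primes2}}\label{app:B}

Linnik's theorem \cite[Ch.~18]{IK04} states that there is an absolute constant $L$ such that every reduced residue class modulo $M\ge2$ contains a prime not exceeding $M^L$.

Let $x>\max(m,4)$ be large, and let $\kappa$ be the power of $2$ with $x^2\le\kappa<2x^2$. For every prime $P\in(x,2x]$, let $p(P)$ be the least prime congruent to $1$ modulo $\kappa P$. Then
$$
x^3<p(P)\le(4x^3)^L\le x^{4L}.
$$
A positive integer below $x^{4L}$ has fewer than $4L$ prime factors greater than $x$. Hence the map $P\mapsto p(P)$ takes each value fewer than $4L$ times. We can therefore select $D=\Theta(x/\ln x)$ primes $P_1,\dots,P_D$ in $(x,2x]$ for which the primes $p_i=p(P_i)$ are distinct.

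Let $g_i$ be a unit of order $p_iP_i$ modulo $p_i^2$. Let $B$ be the least power of $2$ that is at least $\max_ip_i^{p_i^2}$, so that $\ln B\le x^{O(1)}$. The primes $p_i$ do not divide $Bm$. By the Chinese remainder theorem and Linnik's theorem, there is a prime $q$ with
$$
q\equiv1\pmod{Bm},\qquad q\equiv g_i\pmod{p_i^2}\ \ (1\le i\le D),\qquad q\le\Big(Bm\prod_ip_i^2\Big)^L.
$$
In particular, $\ln q\le x^{O(1)}$.

For this $q$ we have $t_i=P_i$ and $e_i=(p_i-1)/P_i\ge\kappa\ge x^2$. The first congruence gives $q\equiv1\pmod m$ and $q>B\ge p_i^{e_ip_i/2}$, so (a) holds. We have $t=P_1\cdots P_D$, and $p_i>2x$ does not divide this product, so (b) holds. Finally, $x^D\le t\le(2x)^D$, and hence $\ln t=\Theta(x)$.

\end{document}
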